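# A short proof of the classification of surface metrics with two projective vector fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of the Bryant–Manno–Matveev normal forms for two-dimensional metrics with two projective vector fields. Some complex combination of the two fields annihilates a Killing tensor, and this produces a Killing vector. The geodesic equation then becomes Newton's equation $\ddot u=F(u)$. The normal forms, their projective algebras and their mutual non-isometry are all read off from the potential.

## 1. The theorem

Metrics are smooth, two-dimensional and of any signature. A local diffeomorphism is *projective* if it preserves unparametrized geodesics. A vector field is projective if its flow is, and $\mathfrak p(g)$ is the space of such fields. Lie [L] asked for all metrics with $\dim\mathfrak p(g)\ge2$. Bryant, Manno and Matveev [BMM, Theorem 1] answered with the following list.

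- **(1a)** $\varepsilon_1e^{(b+2)x}dx^2+\varepsilon_2e^{bx}dy^2$.
- **(1b)** $a\Big(\dfrac{e^{(b+2)x}dx^2}{(e^{bx}+\varepsilon_2)^2}+\varepsilon_1\dfrac{e^{bx}dy^2}{e^{bx}+\varepsilon_2}\Big)$.
- **(1c)** $a\Big(\dfrac{e^{2x}dx^2}{x^2}+\varepsilon_1\dfrac{dy^2}{x}\Big)$.
- **(2a), (2b)** The formulas (1a), (1b) with $b=1$.
- **(2c)** $a\Big(\dfrac{dx^2}{xP^2}+\varepsilon_1\dfrac{x\,dy^2}{P}\Big)$, where $P=2x^2+cx+\varepsilon_2$.

Here $\varepsilon_i=\pm1$, $c\in\mathbb R$ and $a\neq0$. In (1a) and (1b) we require $b\notin\{-2,0,1\}$, and in (2c) we require $a>0$.

If $\varepsilon_1=-\varepsilon_2$, the substitution $y=z+\log|x|$ turns (2c) into

$$-\varepsilon_2a\Big(\frac{(2x+c)\,dx^2}{P^2}+\frac{2\,dx\,dz+x\,dz^2}{P}\Big),\tag{2c$'$}$$

which is smooth and nondegenerate across $x=0$.

**Theorem.** *Let $g$ have two projective vector fields that are linearly independent at $p$. Suppose that $g$ does not have constant curvature on any neighbourhood of $p$.*

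**(A)** *Near $p$ there is a Killing field $K$ with $K(p)\ne0$, unique up to a constant factor.*

**(B)** *If $K(p)$ is not null, in particular if $g$ is definite, then $g$ takes one of the forms (1a)–(2c) near $p$.*

**(C)** *If $K(p)$ is null, then $g$ takes the form (2c′) near $p$, with $x(p)=0$. Thus it has the form (2c) off a curve.*

**(D)** *On every connected open subset of their domains, the listed metrics have nonconstant curvature, with $\dim\mathfrak p=2$ for (1a)–(1c) and $\dim\mathfrak p=3$ for (2a)–(2c). No two distinct metrics among (1a)–(2c) have isometric open subsets.*

The statement printed in [BMM] omits alternative (C). Section 5 shows that (C) occurs and that the conclusion of (B) then fails. So the theorem proves the printed statement at every point where it is true, and gives the normal form at the remaining points. The exception itself is known. Manno, Matveev and Salis quote the classification for almost every point, and such null curves appear in their list of singular points [MMS, Theorem 2, case 2(b)].

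### Previous proofs

Aminova [A] classified these metrics starting from a Killing field, but her argument for its existence has a gap, as explained in [BMM, §1.2]. The proof in [BMM] uses:

- Lie's classification of projective symmetry algebras;
- Liouville's flatness criterion;
- Koenigs' results on superintegrable metrics;
- the solution of a constrained system of nine ODEs in three Jordan types;
- three further integrations for $\mathfrak{sl}_2$;
- curvature invariants to separate the normal forms.

Its authors remark that they could not obtain the Killing field without first constructing the list. I know of no later independent proof. The paper [MMS] takes the classification as its starting point.

### What is new

The proof below needs none of these six ingredients. Its main new step is Proposition 2, which obtains the Killing field directly from a complex root of a determinant. The rest is a calculation with one function of one variable. Parts (A), (B) and (D) are complete by the end of Section 4.

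Several ideas are borrowed. The action of projective fields on quadratic integrals is used in [BMM] and [M]. Matveev [M, §2.2] observed, using Knebelman's theorem [K], that a *real* projective field with a kernel yields a Killing field. Passing to complex fields is what guarantees a kernel. Newton-type equations appear in the metrisability problem in [CD]. Lemma 3 is the autonomous case of a classical symmetry calculation, for which see [O]. All of these steps are proved below, and only textbook facts are assumed.

## 2. The Killing field

For a symmetric covariant tensor $T$ of degree $n$, put $\delta T(\xi)=(\nabla_\xi T)(\xi,\dots,\xi)$. We call $T$ a *Killing tensor* if $\delta T=0$. Equivalently, its value on the velocity is constant along every geodesic. We allow complex coefficients. Real Killing 1-forms are the duals of Killing fields.

The following facts are standard.

**Lemma 1.**

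1. *On a connected surface, a Killing tensor that vanishes on a nonempty open set is zero. On a geodesically convex set, the Killing tensors of degree 2 form a finite-dimensional space.*
2. *Let $f$ be projective and $J=|\det f^*g/\det g|^{1/2}$. If $T$ is Killing of degree $n$, so is $J^{-2n/3}f^*T$. If $v$ is a projective field and $h$ is Killing of degree 2, so is*
$$D_vh:=L_vh-\tfrac43(\operatorname{div}v)\,h.$$
3. *A connected surface with two linearly independent Killing fields has constant curvature. A surface with a nowhere zero, everywhere null Killing field is flat.*

*Proof.* (1) Work in a convex set. From any point, an open set of initial vectors leads to the given open set. The tensor vanishes on these vectors, hence at that point. Connectedness gives the first claim.

Next choose three points seen from a point $o$, and hence from all points near $o$, in pairwise non-parallel directions. Suppose a quadratic Killing tensor vanishes at these three points. Then it vanishes on three lines in each tangent plane near $o$, so it is zero. The dimension is therefore at most 9.

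(2) The metrics $g$ and $\bar g=f^*g$ have the same geodesics, so $\bar\Gamma^i_{jl}=\Gamma^i_{jl}+\delta^i_j\psi_l+\delta^i_l\psi_j$ for some 1-form $\psi$. Contraction gives $3\psi=d\log J$. For any $S$ of degree $n$ it follows that
$$\bar\delta S=\delta S-2n\psi S=J^{2n/3}\,\delta(J^{-2n/3}S).$$
Take $S=f^*T$. For the last claim, differentiate along the flow of $v$.

(3) If $k$ and $\varphi k$ are Killing 1-forms on an open set where $k\neq0$, then $d\varphi\cdot k=0$, so $\varphi$ is locally constant. By (1), two linearly independent Killing fields are therefore pointwise independent on a dense set. Both annihilate the curvature, so it is constant.

If $g(K,K)\equiv0$, then $K$ lies in the kernel of the 2-form $g(\nabla_\cdot K,\cdot)$. On a surface this 2-form must then vanish. So $K$ is parallel and $g$ is flat. ∎

**Proposition 2.** *Let $v_1,v_2$ be projective fields on a convex open set $U$, linearly independent over $\mathbb R$ on each nonempty open subset. Then some open subset of $U$ carries a nonzero Killing field.*

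*Proof.* The complex quadratic Killing tensors on $U$ form a finite-dimensional space containing $g$. On this space, $\det(sD_{v_1}+tD_{v_2})$ is a homogeneous polynomial of positive degree, or is identically zero. So it vanishes at some $(s,t)\in\mathbb C^2\setminus\{0\}$. Put $w=sv_1+tv_2$, which does not vanish identically on any open set. There is then a Killing tensor $h\not\equiv0$ with
$$L_wh=\tfrac43(\operatorname{div}w)\,h.\tag{1}$$
It suffices to find a nonzero complex Killing 1-form on an open set, since its real and imaginary parts are Killing. Put $\Delta=\det h/\det g$.

If $\Delta\equiv0$, then near a point where $h\neq0$ we have $h=k^2$ for a smooth complex 1-form $k$. As $k^2$ is constant along geodesics, so is $k$.

Otherwise work where $\Delta\ne0$, and put $\theta=h(w,\cdot)\not\equiv0$. We show that $\theta/\Delta$ is Killing.

At each point, $\nabla_lh_{ij}$ lies in the space of tensors that are symmetric in $i,j$ and have zero total symmetrization. This space has dimension $6-4=2$. It contains the right side of
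$$\nabla_lh_{ij}=\phi_lh_{ij}-\tfrac12(\phi_ih_{jl}+\phi_jh_{il})\tag{2}$$
for every covector $\phi$, and contracting that right side with $(h^{-1})^{ij}$ returns $\phi_l$. These tensors therefore fill the space. So (2) holds, and the same contraction gives $\phi=d\Delta/\Delta$.

We have
$$(L_wh)(\xi,\xi)=(\nabla_wh)(\xi,\xi)+2h(\nabla_\xi w,\xi).$$
Contracting (1) with $h^{-1}$ thus gives $\phi(w)+2\operatorname{div}w=\frac83\operatorname{div}w$. Hence $L_wh=2\phi(w)h$.

The Killing equation gives $(\nabla_\xi h)(w,\xi)=-\frac12(\nabla_wh)(\xi,\xi)$. Using this and then (2), we obtain
$$\delta\theta=\tfrac12L_wh-\nabla_wh=\phi(w)h-\big(\phi(w)h-\phi\,\theta\big)=\phi\,\theta .$$
Therefore $\delta(\theta/\Delta)=0$. ∎

**Proof of (A).** Compositions of the flows of the two fields carry $p$ to every point of a small convex neighbourhood $U$, on which the fields are pointwise independent. Let $q\in U$. By Lemma 1(2), such a map gives an isomorphism between the germs of Killing 1-forms at $q$ and at $p$. This isomorphism is pullback multiplied by a positive function.

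By Proposition 2, some $q\in U$ has a germ that is nonzero at $q$. Hence the same is true at $p$. Uniqueness follows from Lemma 1(3). ∎

The argument also shows that the space of Killing germs is one-dimensional at every point of $U$. In particular, the curvature is not constant on any open subset of $U$.

## 3. Newton's equation

Near a point where $K$ is not null, flow a curve orthogonal to $K$ along $K$. This gives coordinates with $K=\partial_y$ and $g=E(r)dr^2+G(r)dy^2$. Setting $V=1/G$ and $du=\sqrt{|E|}\,dr/|G|$, we obtain
$$g=a\Big(\frac{du^2}{V(u)^2}+\varepsilon\,\frac{dy^2}{V(u)}\Big),\qquad a\neq0,\quad\varepsilon=\pm1.\tag{3}$$

For any constants $\lambda,\mu\ne0$ and $u_0$, the same metric has a presentation (3) with
$$\tilde u=\lambda u+u_0,\qquad\tilde V=\mu V,\qquad\tilde a=a\mu^2/\lambda^2,\qquad\tilde\varepsilon=\varepsilon\operatorname{sgn}\mu,\tag{4}$$
and $\tilde y=|\lambda|\,|\mu|^{-1/2}y$.

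Conversely, *on a connected set with nonconstant curvature, any two presentations are related by (4).* Indeed, $\partial_{\tilde y}$ is a constant multiple of $\partial_y$ by Lemma 1(3). Comparing their lengths gives $\tilde V=\mu V$. Comparing the metrics on $K^\perp$ gives $\tilde a\,d\tilde u^2=a\mu^2du^2$. Finally, the sign of $g(K,K)$ determines $\tilde\varepsilon$.

Write a prime for $d/du$ and a dot for $d/dy$. The form $k=dy/V$ is Killing, so $g/k^2=a(\dot u^2+\varepsilon V)$ is a first integral. Differentiating it shows that the geodesics other than the lines $y=\mathrm{const}$ are the solutions of
$$\ddot u=F(u),\qquad F=-\tfrac\varepsilon2V'.\tag{5}$$
(Initial data with $\dot u=0$ are covered by continuity.) The projective fields are thus the point symmetries of (5).

The curvature of (3) is $\kappa=(2VV''-V'^2)/(4a)$, so $\kappa'=VV'''/(2a)$. Hence the curvature is nonconstant exactly when $F''\not\equiv0$. Assume this, and work on a coordinate rectangle.

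By the prolongation formula, $v=\tau\partial_y+\eta\partial_u$ is a symmetry of (5) if and only if, identically in $\dot u$,
$$\eta_{yy}+(2\eta_{uy}-\tau_{yy})\dot u+(\eta_{uu}-2\tau_{uy})\dot u^2-\tau_{uu}\dot u^3+(\eta_u-2\tau_y-3\tau_u\dot u)F=\eta F'.$$
The coefficients of $\dot u^3$, $\dot u^2$ and $\dot u$ give
$$\tau_{uu}=0,\qquad\eta_{uu}=2\tau_{uy},\qquad2\eta_{uy}-\tau_{yy}=3\tau_uF.$$
Differentiating the third equation twice in $u$ gives $\tau_uF''=0$. Since $\tau_u$ depends only on $y$, it vanishes. The symmetries are therefore exactly the fields with
$$\tau=\tau(y),\qquad\eta=(\tfrac12\dot\tau+\gamma)u+\beta(y),\qquad\eta_{yy}+(\gamma-\tfrac32\dot\tau)F=\eta F',\tag{6}$$
where $\gamma$ is a constant. Differentiating the last equation twice in $u$ gives
$$\eta F'''+(\tfrac52\dot\tau+\gamma)F''=0.\tag{7}$$
Call a symmetry *special* if $\gamma=0$.

**Lemma 3.**

**(I)** *There is a special symmetry outside $\mathbb R\partial_y$ if and only if, after a translation of $u$, $F=Au^{-3}+\omega u$ with $A\ne0$. In this case $\dim\mathfrak p=3$, and the symmetries are*
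$$\tau\partial_y+\tfrac12\dot\tau u\,\partial_u,\qquad\dddot\tau=4\omega\dot\tau.$$

**(II)** *Otherwise $\dim\mathfrak p\le2$. The symmetries are then the fields with $\eta=\alpha u+\beta$ and $\dot\tau=\frac12(\alpha-\nu)$, where $\alpha,\beta,\nu$ are constants such that*
$$(\alpha u+\beta)F'=\nu F.\tag{8}$$

*Proof.* Take a special symmetry outside $\mathbb R\partial_y$. If $\dot\tau\equiv0$, then (6) reads $\ddot\beta=\beta F'$. Since $F'$ is nonconstant, this forces $\beta=0$, a contradiction. So $\dot\tau(y_0)\neq0$ for some $y_0$.

Translate $u$ so that $\beta(y_0)=0$. At $y_0$, equation (7) says $uF'''+5F''=0$. Hence $u^5F''$ is a nonzero constant, and in particular $u\neq0$.

For an arbitrary symmetry, (7) now reads $4\gamma u+5\beta=0$. Thus $\gamma=\beta=0$, and (6) becomes
$$\dddot\tau\,u=\dot\tau\,(uF'+3F).$$
Applied to the original symmetry at $y_0$, this gives $uF'+3F=4\omega u$ for a constant $\omega$. So $F=Au^{-3}+\omega u$, and the equation for $\tau$ is $\dddot\tau=4\omega\dot\tau$. Conversely, for such $F$ the stated fields satisfy (6). This proves (I).

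Otherwise the linear functional $\gamma$ on $\mathfrak p$ has kernel $\mathbb R\partial_y$, so $\dim\mathfrak p\le2$. For every symmetry $v$, the symmetry
$$[\partial_y,v]=\dot\tau\,\partial_y+(\tfrac12\ddot\tau u+\dot\beta)\,\partial_u$$
is special. Hence $\ddot\tau=\dot\beta=0$. Then (6) is (8), with $\alpha=\frac12\dot\tau+\gamma$ and $\nu=\gamma-\frac32\dot\tau$. ∎

## 4. The normal forms

We first write the listed metrics in the form (3). For $b\ne-2,0$, define $u_b(x)$ and $W_b(u)$ by
$$u_b=\frac{e^{(1-b/2)x}}{|1-b/2|},\qquad W_b(u)=\big(|1-b/2|\,u\big)^m,\qquad m=\frac{2b}{b-2}\qquad(b\ne2),$$
and by $u_2=x$, $W_2(u)=e^{-2u}$. In both cases $du_b^2=e^{(2-b)x}dx^2$ and $W_b(u_b)=e^{-bx}$. The exponent $m$ takes each value outside $\{0,1,2\}$ exactly once, and $b=1$ gives $m=-2$.

Substitution gives the following table.

| Metric | $u$ | $V$ | $(a,\varepsilon)$ in (3) |
|---|---|---|---|
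| (1a), (2a) | $u_b(x)$ | $W_b$ | $(\varepsilon_1,\varepsilon_1\varepsilon_2)$ |
| (1b), (2b) | $u_b(x)$ | $1+\varepsilon_2W_b$ | $(a,\varepsilon_1)$ |
| (1c) | $e^x$ | $\log u$ | $(a,\varepsilon_1)$ |
| (2c), $x>0$ | $2/\sqrt x$ | $8u^{-2}+c+\frac14\varepsilon_2u^2$ | $(a,\varepsilon_1)$ |

In (2c), the substitution $x\mapsto-x$ replaces $(a,c)$ by $(-a,-c)$. Allowing both signs of $a$ in the last row therefore accounts exactly once for each half, $x>0$ or $x<0$, of each metric (2c).

**Proof of (B).** Write $g$ in the form (3) near $p$. In case (II) of Lemma 3, the hypothesis provides a symmetry with $\alpha u+\beta\ne0$ at $p$. By (8), near $p$ the function $F$ is a multiple of an exponential or of a power of $|u-u_0|$. In case (I), $F$ is given explicitly.

Integrate $V'=-2\varepsilon F$ and recall that $V'''\not\equiv0$ near $p$. After an affine change of $u$, the potential $V$ belongs to one of the three families
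$$AW_b+B,\qquad A\log u+B,\qquad Au^{-2}+B+Cu^2\qquad(A,C\neq0).\tag{9}$$
Here $u>0$, except when $b=2$.

Now normalize by (4), with arbitrary $\mu$ and the following changes of $u$. In the first family use the shifts $u_b(x)\mapsto u_b(x+x_0)$. These are affine in $u$, with $\lambda=e^{(1-b/2)x_0}$. In the other two families use the dilations $u\mapsto\lambda u$ with $\lambda>0$. In each case *exactly one* such change gives an entry of the table:

- **First family, $B=0$.** We need $\mu=e^{-bx_0}/A$. Then $\tilde a=aA^{-2}e^{-(b+2)x_0}$, and $|\tilde a|=1$ determines $x_0$.
- **First family, $B\ne0$.** We need $\mu=1/B$ and $e^{-bx_0}=|A/B|$.
- **Second family.** We need $\mu=1/A$ and $\lambda=e^{B/A}$.
- **Third family.** We need $\lambda^4=32|C/A|$ and $\mu=8/(A\lambda^2)$.

This proves (B). ∎

**Proof of (D).** Every entry of the table has $V'''\neq0$, so its curvature is nonconstant on every open set.

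The metrics (2a)–(2c) fall under case (I) of Lemma 3, so $\dim\mathfrak p=3$. The metrics (1a)–(1c) fall under case (II) and satisfy (8) with $(\alpha,\beta)\neq(0,0)$, so $\dim\mathfrak p=2$. The fields are given by global analytic formulas, so these dimensions hold on every connected open set.

An isometry between connected open subsets of two table entries induces a change (4). Such a change multiplies $V'/V''$ by $\lambda$. In the table, this quotient is:

- $u/(m-1)$ in the first two rows when $b\ne2$;
- $-\frac12$ in those rows when $b=2$;
- $-u$ in the third row;
- not affine in the last row, where $V'''=-192u^{-5}$.

Compare the quotients, and in the last row also the third derivatives. It follows that the two entries lie in the same family of (9), with the same $b$, and that the change of $u$ is one of the shifts or dilations used above. By the uniqueness in the proof of (B), the change is the identity. So the two entries, with all their parameters, coincide. ∎

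## 5. Points where the Killing field is null

**Proof of (C).** By Lemma 1(3), there is a point $q\in U$ near $p$ where $K$ is not null. Take coordinates (3) near $q$ with $y(q)=0$. As noted at the end of Section 2, the curvature is nonconstant there. Let $f$ be a projective map with $f(q)=p$. It suffices to bring $\bar g=f^*g$ to the form (2c′) near $q$.

By Lemma 1(2), $h=J^{-4/3}\bar g$ is a Killing tensor of $g$. Taking determinants gives $\bar g=(\det g/\det h)^2h$. Write
$$V^2h=H=\tau\,du^2-2\eta\,du\,dy+\rho\,dy^2.$$
Since $\det g=a^2\varepsilon V^{-3}$, the metric $\bar g$ is a constant multiple of $H/(\det H)^2$.

The function $h/k^2=\tau\dot u^2-2\eta\dot u+\rho$ is a first integral of (5). This means
$$\tau_u=0,\qquad2\eta_u=\dot\tau,\qquad\rho_u=2\eta_y-2\tau F,\qquad\rho_y=2\eta F.\tag{10}$$
Together with $\rho_{uy}=\rho_{yu}$, these equations give (6) with $\gamma=0$. So $\tau\partial_y+\eta\partial_u$ is a special symmetry.

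By the proof of (A), $df$ sends $K(q)^\perp=\mathbb R\partial_u$ to $K(p)^\perp$, which is a null line. Hence $\tau(0)=0$. Nondegeneracy of $H$ then gives $\eta(q)\ne0$. So case (I) of Lemma 3 holds, and after a translation of $u$,
$$F=Au^{-3}+\omega u,\qquad\eta=\tfrac12\dot\tau u,\qquad\dddot\tau=4\omega\dot\tau .$$
Multiply $H$ by a constant so that $\dot\tau(0)=1$. Integrating (10) gives
$$\rho=\tfrac12\ddot\tau u^2+\tau(Au^{-2}-\omega u^2)+B$$
for a constant $B$. The function $\frac12\tau\ddot\tau-\omega\tau^2-\frac14\dot\tau^2$ has derivative zero, so it equals $-\frac14$. With $x=\tau/u^2$ we therefore have
$$\det H=u^2Q,\qquad Q=Ax^2+Bx-\tfrac14.$$
Where $\tau\neq0$, completing the square in $du$ gives
$$\frac{H}{(\det H)^2}=\frac{dx^2}{4xQ^2}+\frac xQ\Big(\frac{dy}\tau\Big)^2.$$

The closed form
$$dz:=\frac{dy}\tau-\frac{dx}x=\frac{1-\dot\tau}{\tau}\,dy+\frac{2\,du}u$$
is smooth at $q$, and $dx=dy/u^2$ at $q$. So $(x,z)$ are coordinates near $q$. Put $\varepsilon_2=-\operatorname{sgn}A$ and $P=-4\varepsilon_2Q$. Then $\bar g$ is a constant multiple of
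$$\frac{dx^2}{xP^2}-\varepsilon_2\frac xP\Big(dz+\frac{dx}x\Big)^2,\qquad P=4|A|x^2-4\varepsilon_2Bx+\varepsilon_2 .$$
Take $\pm\sqrt{2|A|}\,x$ as the new $x$, choosing the sign that makes the constant factor positive. This gives (2c′) for $x\ne0$, and hence also for $x=0$ by continuity. ∎

**Alternative (C) occurs.** Divide (2c′) by the square of its Killing form $(dx+x\,dz)/P$. Up to a constant factor, this gives the first integral
$$2x+c+\varepsilon_2\,\frac{2s-x}{s^2},\qquad s=\frac{dx}{dz}+x.$$
Differentiating it gives the geodesic equation
$$\frac{ds}{dz}=\varepsilon_2s^3-\frac s2.$$
The maps $x\mapsto x+te^{-z}$ leave $s$ unchanged. So $e^{-z}\partial_x$ and $\partial_z$ are projective, and they are independent everywhere.

By (D) the curvature is nonconstant on every open set, so $\partial_z$ is the only Killing field up to scale. It is null on $x=0$, whereas each of (1a)–(2c) has the nowhere null Killing field $\partial_y$. Thus none of those forms is valid near a point with $x=0$. By (D), distinct metrics (2c′) are also mutually non-isometric.

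## 6. Without pointwise independence

**Corollary.** *Let $\dim\mathfrak p(g)\ge2$ on a connected surface. Then near every point of a dense open set, $g$ has constant curvature or one of the forms (1a)–(2c).*

*Proof.* Suppose a projective field $v$ vanishes on an open set. Then $D_vg=0$ everywhere by Lemma 1. Taking the trace gives $\operatorname{div}v=0$, so $v$ is Killing and hence zero. Proposition 2 therefore applies on every convex open set.

Consequently every nonempty open set contains either an open set of constant curvature or a rectangle on which (3) holds with $F''$ nowhere zero. On such a rectangle, (6) shows that a symmetry with $\eta\equiv0$ lies in $\mathbb R\partial_y$. So some symmetry is independent of $\partial_y$ at some point, and (B) applies there. ∎
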